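\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,bbm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\vc}[1]{\boldsymbol{#1}}
\newcommand{\veta}{\boldsymbol{\eta}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\xibar}{\overline{\xi}}
\newcommand{\gbar}{\overline{g}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Prob}{\operatorname{\mathbf P}}
\newcommand{\Exp}{\operatorname{\mathbf E}}
\newcommand{\toprob}{\stackrel{\mathbf P}{\longrightarrow}}
\newcommand{\ind}[1]{\mathbbm 1_{\{#1\}}}
\newcommand{\trans}{\,{}^{\mathrm t}\!}

\title[A martingale proof of superdiffusion]{A martingale proof of superdiffusion\\ in the periodic Lorentz gas}
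\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the invariance principle of Marklof and T\'oth for the periodic Lorentz gas in the Boltzmann--Grad limit, with normalization $\sqrt{t\log t}$, in every dimension and for the same class of scattering maps. The free path length has infinite variance, but its conditional mean given the past is square integrable. The displacement is therefore a martingale up to an error that is bounded in $L^2$. One Poisson equation provides both this martingale and the asymptotics of its quadratic variation.
\end{abstract}

\maketitle

\section{Introduction}

In the periodic Lorentz gas a point particle travels through a lattice of identical spherical scatterers. For hard discs of fixed radius in the plane, Bunimovich and Sinai \cite{BS} showed that the motion is diffusive when the horizon is finite. When the horizon is infinite, long flights change the scale of the displacement from $\sqrt t$ to $\sqrt{t\log t}$. This was predicted by Bleher \cite{Bleher}, and proved by Sz\'asz and Varj\'u \cite{SV} for the billiard map and by Dolgopyat and Chernov \cite{DC} for the flow. Marklof and T\'oth \cite{MT} obtained convergence to Brownian motion on the same scale in every dimension, provided the low-density (Boltzmann--Grad) limit is taken first. Building on their method, Li \cite{Li} found rates in the corresponding central limit theorem. For a joint limit of small radii and long times in the plane see B\'alint, Bruin and Terhesiu \cite{BBT}.

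The purpose of this paper is to give a simpler proof of the theorems of \cite{MT}.

Let $d\geq2$ and let $\cL\subset\RR^d$ be a lattice of covolume one. The scatterers are the balls of radius $r$ about the points of $r^{(d-1)/d}\cL$. Outside them the particle moves freely with speed one. At a collision it is deflected by a scattering map of the kind described in Section \ref{sec:scat}, for instance by specular reflection. Its position at time $t$ is $\vc x_t$ and its initial velocity is $\vc v_0$. (A particle that starts inside a scatterer stays at rest.) Write $\cB$ for the open unit ball in $\RR^{d-1}$ and $v_{d-1}$ for its volume, and put
\begin{equation}
\xibar:=\frac1{v_{d-1}},\qquad
\sigma_d^2:=\frac{2^{1-d}}{d^2(d+1)\zeta(d)},\qquad
\Sigma_d^2:=\frac{\sigma_d^2}{\xibar}.
\end{equation}
Throughout, $\vc W$ is standard Brownian motion in $\RR^d$.

\begin{thm}[Marklof--T\'oth]\label{thm:cont}
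Suppose that the law of $(\vc x_0,\vc v_0)$ is a fixed absolutely continuous probability measure on $\RR^d\times\mathrm S_1^{d-1}$, and let
\begin{equation}
\vc X_{T,r}(t):=\frac{\vc x_{tT}-\vc x_0}{\Sigma_d\sqrt{T\log T}},\qquad t\in[0,1].
\end{equation}
Then $\vc X_{T,r}\Rightarrow\vc W$ as $r\to0$ followed by $T\to\infty$.
\end{thm}

This means that $\lim_{T\to\infty}\lim_{r\to0}\Exp F(\vc X_{T,r})=\Exp F(\vc W)$ for every bounded function $F$ on $\mathrm C([0,1],\RR^d)$ that is continuous in the uniform norm.

In the discrete-time version the particle starts on a scatterer, at the point $\vc q_0=r(\vc s_0+\vc v_0\sqrt{1-|\vc s_0|^2})$, where $\vc s_0$ is uniform in the unit ball of the hyperplane $\vc v_0^\perp$. Let $\vc q_n$ be the point of exit from the $n$th collision, and let $s\mapsto\vc q(s)$ be the piecewise linear curve with $\vc q(n)=\vc q_n$.

\begin{thm}[Marklof--T\'oth]\label{thm:disc}
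Suppose that the law of $\vc v_0$ is a fixed absolutely continuous probability measure on $\mathrm S_1^{d-1}$, and let
\begin{equation}
\vc Y_{n,r}(t):=\frac{\vc q(tn)-\vc q_0}{\sigma_d\sqrt{n\log n}},\qquad t\in[0,1].
\end{equation}
Then $\vc Y_{n,r}\Rightarrow\vc W$ as $r\to0$ followed by $n\to\infty$.
\end{thm}

These are Theorems 1.3 and 1.4 of \cite{MT}. Evaluation at $t=1$ gives the central limit theorems, Theorems 1.1 and 1.2 of that paper.

As in \cite{MT}, we start from the work of Marklof and Str\"ombergsson, who identified the limit $r\to0$ as a random flight process driven by a Markov chain \cite{MS1,MS2} and estimated the transition kernel \cite{MS3}. We need three of their estimates, all of which are also used in \cite{MT}. The task is to prove an invariance principle for the flight process, which we state as Theorem \ref{thm:main}.

The proof in \cite{MT} conditions on the entire sequence of impact parameters, so that the flight times become independent and Lindeberg's theorem applies. This calls for tail estimates on the conditional means and variances, and for exponential mixing. Tightness, which uses a second Markov chain, and the passage to continuous time are then treated by further arguments. We condition only on the past. The conditional mean of a flight time is then square integrable (Lemma \ref{lem:mean}), whereas the conditional mean given all impact parameters is not when $d=2$ \cite[Section 6]{MT}. As a result, the untruncated displacement differs from a single martingale by an $L^2$-bounded error. The martingale invariance principle then delivers finite-dimensional distributions and tightness at once, and continuous time needs only a law of large numbers.

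Martingale approximation through a Poisson equation is due to Gordin \cite{Gordin} and Gordin and Lif\v sic \cite{GL}; it appears in \cite{MT} in the estimate of one error term in the tightness proof. Jara, Komorowski and Olla \cite{JKO} used it to obtain stable limits for heavy-tailed observables whose conditional mean is more integrable than the observable itself, and Lemma \ref{lem:mean} is a condition of that type. See also Basile \cite{Basile} for a Brownian limit on the scale $\sqrt{t\log t}$ for a phonon Boltzmann equation, and Gottwald and Melbourne \cite{GM} for limit theorems with rotational symmetry. From \cite{MT} we borrow the moving frame, the Doeblin bound \eqref{doeblin}, and the idea of twisting the transition operator by representations of $\SO(d)$. None of the estimates proved there is assumed.

\section{The scattering map}\label{sec:scat}

A spherically symmetric scattering map that conserves angular momentum is described by its scattering angle $\theta:[0,1)\to[-\pi,\pi]$. For a unit vector $\vc u\in\RR^{d-1}$ and $0<w<1$ define
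\begin{equation}\label{S}
J_{\vc u}:=\begin{pmatrix}0&-\trans\vc u\\ \vc u&0_{d-1}\end{pmatrix},\qquad
S(w\vc u):=I_d+\sin\theta(w)\,J_{\vc u}+(1-\cos\theta(w))\,J_{\vc u}^2 .
\end{equation}
Thus $S(w\vc u)=\exp(\theta(w)J_{\vc u})\in\SO(d)$. For $S(\vc 0)$ take any rotation that reverses $\vc e_1$. If $R\in\SO(d)$ and $\vc w\in\cB$, a particle that arrives with velocity $R\vc e_1$ and impact parameter $R\binom{0}{\vc w}$, in units of $r$, leaves with velocity $RS(\vc w)\vc e_1$ and exit parameter $RS(\vc w)\binom{0}{\vc w}$. A collision therefore replaces the frame $R$ by $RS(\vc w)$. To keep orbits continuous we let the particle follow the chord from its entry point to its exit point. Any other rule with a crossing time that vanishes as $r\to0$ leads to the same limits.

Theorems \ref{thm:cont} and \ref{thm:disc} are stated under the hypothesis of \cite{MT}: the function $\theta$ is $\mathrm C^1$, and it is either positive and strictly decreasing with $\theta(0)=\pi$, or negative and strictly increasing with $\theta(0)=-\pi$. Hard spheres correspond to $\theta(w)=\pi-2\arcsin w$. Once the limit $r\to0$ has been taken, we only need $\theta$ to be measurable with
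\begin{equation}\label{nondeg}
\operatorname{meas}\{w\in[0,1):\sin\theta(w)\neq0\}>0 .
\end{equation}

We will use two orthogonal representations $(\rho,\cV)$ of $\SO(d)$, and write $\cV_0$ for the subspace of invariant vectors:
\begin{enumerate}
\item[(I)] $\cV=\RR^d$ with $\rho(R)a=Ra$, where $\cV_0=\{0\}$;
\item[(II)] $\cV$ is the space of real symmetric $d\times d$ matrices with the Hilbert--Schmidt inner product and $\rho(R)a=RaR^{-1}$, where $\cV_0=\RR I_d$.
\end{enumerate}
The norm on $\cV$ is denoted by $|\cdot|$.

\begin{lem}\label{lem:fixed}
Assume \eqref{nondeg}. In both cases, if $\rho(S(\vc w))a=a$ for almost all $\vc w\in\cB$, then $a\in\cV_0$.
\end{lem}

\begin{proof}
By Fubini's theorem there is a $w$ with $\sin\theta(w)\neq0$ such that $S(w\vc u)$ fixes $a$ for almost every unit vector $\vc u$, and hence by continuity for every $\vc u$. Now
\[
S(w\vc u)-S(-w\vc u)=2\sin\theta(w)\,J_{\vc u}.
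\]
In case (I), write $a=\binom{\alpha}{\vc y}$. We get $0=J_{\vc u}a=\binom{-\vc u\cdot\vc y}{\alpha\vc u}$ for all $\vc u$, so $a=0$. In case (II), write $a=\big(\begin{smallmatrix}\alpha&\trans\vc y\\ \vc y&C\end{smallmatrix}\big)$. We get $aJ_{\vc u}=J_{\vc u}a$, and the first column of this identity reads $\binom{\vc u\cdot\vc y}{C\vc u}=\binom{-\vc u\cdot\vc y}{\alpha\vc u}$. Hence $a=\alpha I_d$.
\end{proof}

\section{The Boltzmann--Grad limit}\label{sec:BG}

We describe the limit process of \cite{MS1,MS2} in the coordinates of \cite[Section 3]{MT}. It is generated by an initial frame $R_0\in\SO(d)$ and a Markov chain $(\xi_n,\veta_n)_{n\geq1}$ of flight times $\xi_n>0$ and impact parameters $\veta_n\in\cB$. Given $R_0$ and all earlier states, $(\xi_n,\veta_n)$ has the probability density
\begin{equation}\label{trans}
(x,\vc z)\mapsto\Psi_0(\veta_{n-1},x,\vc z)\qquad(n\geq2).
\end{equation}
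The kernel depends only on $d$, and satisfies $\Psi_0(\vc w,x,\vc z)=\Psi_0(\vc z,x,\vc w)$. With $\mu$ the uniform probability measure on $\cB$, put
\begin{equation}\label{Psi}
\Psi_0(x,\vc z):=\int_\cB\Psi_0(\vc w,x,\vc z)\,d\mu(\vc w),\qquad
\Psi(x,\vc w):=\int_x^\infty\!\!\int_\cB\Psi_0(\vc w,x',\vc z)\,d\vc z\,dx' .
\end{equation}
Each of these has integral one over $\RR_{>0}\times\cB$. In the notation of \cite{MS3}, $\Psi_0(\vc w,x,\vc z)=\Phi_{\vc 0}(x,\vc w,-\vc z)$ and $\Psi=\Phi$.

The frame, velocity, displacement and elapsed time after $n$ collisions are
\begin{equation}
\begin{gathered}
R_n:=R_0S(\veta_1)\cdots S(\veta_n),\qquad \vc V_n:=R_n\vc e_1,\\
\vc Q(n):=\sum_{j=1}^n\xi_j\vc V_{j-1},\qquad \tau(n):=\sum_{j=1}^n\xi_j .
\end{gathered}
\end{equation}
We extend $\vc Q$ and $\tau$ to $[0,\infty)$ by linear interpolation. Almost surely $\tau(n)\to\infty$, see \eqref{LLN}, so $\tau$ has an inverse function $\nu$. The displacement at time $t$ is $\vc Q(\nu(t))$. For real $T>1$ and $t\geq0$ set
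\begin{equation}
L_T:=\sigma_d\sqrt{T\log T},\qquad
\vc Y_T(t):=\frac{\vc Q(tT)}{L_T},\qquad
\vc X_T(t):=\frac{\vc Q(\nu(tT))}{\Sigma_d\sqrt{T\log T}} .
\end{equation}

\begin{thm}[{\cite[Theorems 1.1, 1.3 and Section 4]{MS2}}]\label{thm:MS}
In the setting of Theorem \ref{thm:cont} (with $\vc q_0:=\vc x_0$) or of Theorem \ref{thm:disc}, for each fixed $n$,
\begin{equation}
(\vc q_1-\vc q_0,\ldots,\vc q_n-\vc q_0)\Rightarrow(\vc Q(1),\ldots,\vc Q(n))\qquad(r\to0).
\end{equation}
Here $R_0\vc e_1$ has the law of $\vc v_0$, and $(\xi_1,\veta_1)$ is independent of $R_0$, with density $\Psi(x,\vc z)$ in the first setting and $\Psi_0(x,\vc z)$ in the second.
\end{thm}

It follows that $\vc Y_{n,r}\Rightarrow\vc Y_n$ and $\vc X_{T,r}\Rightarrow\vc X_T$ on $[0,1]$ as $r\to0$. The first claim is immediate. For the second, note that the unit-speed parametrization of a polygon depends continuously on its vertices, that up to its $n$th collision the particle stays within $O(nr)$ of the polygon through $\vc q_0,\ldots,\vc q_n$, and that $\Prob(\tau(n)\leq T+1)\to0$ as $n\to\infty$. Theorems \ref{thm:cont} and \ref{thm:disc} are therefore consequences of the next result.

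\begin{thm}\label{thm:main}
Let $d\geq2$, let $\theta$ be measurable and satisfy \eqref{nondeg}, and let $(R_0,\xi_1,\veta_1)$ have any distribution. Then, as $T\to\infty$,
\begin{equation}
\text{\rm(i)}\quad\vc X_T\Rightarrow\vc W,\qquad\qquad\text{\rm(ii)}\quad\vc Y_T\Rightarrow\vc W
\end{equation}
in $\mathrm C([0,\infty),\RR^d)$ with the topology of locally uniform convergence.
\end{thm}

This also contains the central limit theorem \cite[Theorem 3.2]{MT}, where $\veta_1$ is absolutely continuous and $\theta\notin\pi\mathbb Q$ on a set of positive measure. Condition \eqref{nondeg} is necessary: if it fails, then almost surely $\vc V_n=\pm\vc V_1$ for all $n\geq1$, and the motion takes place on a line.

\section{Outline of the proof of Theorem \ref{thm:main}}\label{sec:outline}

In this section we deduce statement (ii), for a stationary chain, from two lemmas. The lemmas are proved in Sections \ref{sec:kernel}--\ref{sec:lemmas}. Section \ref{sec:general} removes the stationarity assumption, and Section \ref{sec:time} derives (i) from (ii).

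Until the end of Section \ref{sec:lemmas} we assume that there is an additional variable $\veta_0$ with law $\mu$, and that \eqref{trans} holds for $n=1$ as well, given $(R_0,\veta_0)$. The conditional law of $R_0$ given $\veta_0$ is arbitrary. By the symmetry of the kernel every $\veta_n$ has law $\mu$, and $(\xi_n,\veta_n)_{n\geq1}$ is stationary. Martingales refer to the filtration $\cF_n:=\sigma(R_0,\veta_0,\xi_1,\veta_1,\ldots,\xi_n,\veta_n)$. We write $A\ll B$ for $A=O(B)$; implied constants may depend on $d$, $\theta$ and a fixed time $t$.

\begin{lem}\label{lem:mart}
There are martingale differences $(D_j)_{j\geq1}$ and random vectors $(G_j)_{j\geq0}$ in $\RR^d$, with $\sup_j\Exp|G_j|^2<\infty$, such that
\begin{equation}\label{decomp}
\xi_j\vc V_{j-1}=D_j+G_{j-1}-G_j .
\end{equation}
\end{lem}

\begin{lem}\label{lem:square}
For each $t>0$, as $T\to\infty$,
\begin{equation}\label{square}
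L_T^{-2}\sum_{j\leq tT}\xi_j^2\,\vc V_{j-1}\otimes\vc V_{j-1}\toprob tI_d .
\end{equation}
\end{lem}

We combine these with the standard invariance principle for martingales, in a form that does not require finite variances.

\begin{thm}[{\cite[Theorem 7.1.4]{EK}, \cite[Theorem 2.1(i)]{Whitt}}]\label{thm:FCLT}
Let $(D_j)_{j\geq1}$ be martingale differences in $\RR^d$. Suppose that for each $t>0$, as $T\to\infty$,
\begin{equation}\label{conds}
L_T^{-1}\Exp\max_{j\leq tT}|D_j|\to0,\qquad
L_T^{-2}\sum_{j\leq tT}D_j\otimes D_j\toprob tI_d .
\end{equation}
Then the processes $\vc M_T(t):=L_T^{-1}\sum_{j\leq tT}D_j$ converge weakly to $\vc W$ in the Skorokhod space $\mathrm D([0,\infty),\RR^d)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii) in the stationary case]
The tail bound $\Prob(\xi_1>x)\ll x^{-2}$, see \eqref{moments}, and Lemma \ref{lem:mart} give
\begin{equation}\label{max}
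\begin{gathered}
\Exp\max_{j\leq n}\xi_j\leq\sqrt n+n\int_{\sqrt n}^\infty\Prob(\xi_1>x)\,dx\ll\sqrt n,\\
\Exp\max_{0\leq j\leq n}|G_j|\leq\Big(\sum_{j=0}^n\Exp|G_j|^2\Big)^{1/2}\ll\sqrt n .
\end{gathered}
\end{equation}
Since $\sqrt T=o(L_T)$, the first condition in \eqref{conds} follows from \eqref{decomp}. For the second, put
\begin{equation}
A_T:=L_T^{-2}\sum_{j\leq tT}\xi_j^2,\qquad B_T:=L_T^{-2}\sum_{j\leq tT}|G_j-G_{j-1}|^2 .
\end{equation}
Then $A_T\toprob td$, by taking the trace in \eqref{square}, and $\Exp B_T\ll1/\log T$. By \eqref{decomp} and the Cauchy--Schwarz inequality, $L_T^{-2}\sum_{j\leq tT}D_j\otimes D_j$ differs from the left hand side of \eqref{square} by at most $2\sqrt{A_TB_T}+B_T$ in norm, and this tends to zero in probability. Hence $\vc M_T\Rightarrow\vc W$.

Finally, summing \eqref{decomp} and using \eqref{max}, we have for each $t$
\begin{equation}
\sup_{s\leq t}|\vc Y_T(s)-\vc M_T(s)|\leq L_T^{-1}\Big(2\max_{0\leq j\leq tT}|G_j|+\max_{j\leq tT+1}\xi_j\Big)\toprob0 .
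\end{equation}
So $\vc Y_T\Rightarrow\vc W$ in the Skorokhod topology, which on continuous curves is the topology of locally uniform convergence.
\end{proof}

\section{The transition kernel}\label{sec:kernel}

The following estimates hold for every $d\geq2$, uniformly in $\vc w,\vc z\in\cB$:
\begin{gather}
\Psi_0(\vc w,x,\vc z)\geq\frac{1-2^{d-1}v_{d-1}x}{\zeta(d)}\qquad(x>0),\label{K1}\\
\int_\cB\Psi_0(x,\vc z)\,d\vc z\sim\Theta_d\,x^{-3}\quad(x\to\infty),\qquad
\Theta_d:=\frac{2^{2-d}}{d(d+1)\zeta(d)}=2d\,\sigma_d^2,\label{K2}\\
\Psi(x,\vc w)\ll x^{-1}\qquad(x\to\infty).\label{K3}
\end{gather}
They are contained in Theorems 1.1, 1.14 and 1.11 of \cite{MS3}, respectively. (The last of these gives the stronger bound $x^{-2+2/d}$.)

Let $K_0(\vc w,\vc z):=\int_0^\infty\Psi_0(\vc w,x,\vc z)\,dx$ be the transition density of $(\veta_n)$. Integrating \eqref{K1} over the interval on which its right hand side is positive, we find that $v_{d-1}K_0\geq c:=2^{-d}/\zeta(d)$. Equivalently,
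\begin{equation}\label{doeblin}
\Prob\big((\veta_0,\veta_1)\in\,\cdot\,\big)\geq c\,\mu\times\mu .
\end{equation}
The left hand side of \eqref{K2} is the density of $\xi_1$. Therefore, as $L\to\infty$,
\begin{equation}\label{moments}
\Prob(\xi_1>L)\ll L^{-2},\qquad
\Exp\big(\xi_1^2\ind{\xi_1\leq L}\big)\sim\Theta_d\log L,\qquad
\Exp\big(\xi_1^4\ind{\xi_1\leq L}\big)\ll L^2 .
\end{equation}
From now on $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ denote the norm and inner product of $L^2(\mu)$, for scalar or $\cV$-valued functions.

\begin{lem}\label{lem:mean}
The function $\ell(\vc w):=\Exp(\xi_1\mid\veta_0=\vc w)$ belongs to $L^2(\mu)$, and $\Exp\xi_1=\xibar$.
\end{lem}

\begin{proof}
By \eqref{Psi} we have $\Psi(x,\vc w)=\Prob(\xi_1>x\mid\veta_0=\vc w)\leq1$, and so $\ell=\int_0^\infty\Psi(x,\cdot)\,dx$. By \eqref{K3} and \eqref{moments},
\begin{equation}
\|\Psi(x,\cdot)\|^2\leq\Prob(\xi_1>x)\,\sup_{\vc w}\Psi(x,\vc w)\ll(1+x)^{-3}.
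\end{equation}
Minkowski's inequality gives $\|\ell\|\ll\int_0^\infty(1+x)^{-3/2}\,dx<\infty$. Since $\Psi$ has Lebesgue integral one, $\int\ell\,d\mu=1/v_{d-1}$.
\end{proof}

\section{The Poisson equation}\label{sec:poisson}

Let $(\rho,\cV)$ be either of the representations (I), (II). On $L^2(\mu,\cV)$ consider the contraction $P$ and the isometry $U$ given by
\begin{equation}
Pg(\vc w):=\Exp\big(g(\veta_1)\mid\veta_0=\vc w\big),\qquad Ug(\vc w):=\rho(S(\vc w))\,g(\vc w).
\end{equation}
We identify vectors in $\cV$ with constant functions, and let $\cH$ be the orthogonal complement of $\cV_0$ in $L^2(\mu,\cV)$. For $a\in\cV_0$ we have $\langle PUg,a\rangle=\langle Ug,a\rangle=\langle g,a\rangle$, so $PU$ maps $\cH$ to itself.

\begin{prop}\label{prop:inv}
The operator $I-PU$ has a bounded inverse on $\cH$.
\end{prop}

\begin{proof}
Let $g\in\cH$. Its mean $\gbar:=\int g\,d\mu$ lies in the orthogonal complement $\cV_0^\perp$ of $\cV_0$ in $\cV$. Since $\Exp|g(\veta_0)|^2=\Exp|Ug(\veta_1)|^2=\|g\|^2$, the bound \eqref{doeblin} yields
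\begin{equation}\label{dirichlet}
\begin{split}
2\langle g,(I-PU)g\rangle&=\Exp|g(\veta_0)-Ug(\veta_1)|^2\\
&\geq c\iint|g(\vc w)-Ug(\vc z)|^2\,d\mu(\vc w)\,d\mu(\vc z)\\
&=c\,\big(\|g-\gbar\|^2+\|\gbar-Ug\|^2\big).
\end{split}
\end{equation}
By Lemma \ref{lem:fixed}, $a\mapsto\|a-Ua\|$ is a norm on the finite-dimensional space $\cV_0^\perp$. Therefore
\begin{equation}
|\gbar|\ll\|\gbar-U\gbar\|\leq\|\gbar-Ug\|+\|g-\gbar\| .
\end{equation}
Together with \eqref{dirichlet} this shows that $\|g\|^2=\|g-\gbar\|^2+|\gbar|^2\ll\langle g,(I-PU)g\rangle$. The Lax--Milgram lemma now gives the claim.
\end{proof}

\begin{prop}\label{prop:decomp}
Let $a\in\cV$ be a unit vector and $a_0$ its orthogonal projection onto $\cV_0$. Let $f:\RR_{>0}\to\RR_{\geq0}$ be measurable, and suppose that $h(\vc w):=\Exp(f(\xi_1)\mid\veta_0=\vc w)$ belongs to $L^2(\mu)$. Put $m:=\Exp f(\xi_1)\,a_0$. Then
\begin{equation}\label{gendecomp}
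f(\xi_j)\,\rho(R_{j-1})a=m+D_j+G_{j-1}-G_j\qquad(j\geq1),
\end{equation}
where the $D_j$ are martingale differences in $\cV$, and $\Exp|G_j|^2\ll\|h\|^2$ uniformly in $j\geq0$ and $f$.
\end{prop}

\begin{proof}
The function $ha-m$ is the orthogonal projection of $ha$ onto $\cH$. By Proposition \ref{prop:inv} there is a $g\in\cH$ with
\begin{equation}
g-PUg=ha-m,\qquad\|g\|\ll\|h\| .
\end{equation}
Put $G_j:=\rho(R_j)g(\veta_j)$, so that $\Exp|G_j|^2=\|g\|^2$, and define $D_j$ by \eqref{gendecomp}. Since $R_j=R_{j-1}S(\veta_j)$ and $m$ is invariant,
\begin{equation}
D_j=\rho(R_{j-1})\big[f(\xi_j)a-m+Ug(\veta_j)-g(\veta_{j-1})\big].
\end{equation}
This is integrable and $\cF_j$-measurable, and
\[
\Exp(D_j\mid\cF_{j-1})=\rho(R_{j-1})\big[ha-m+PUg-g\big](\veta_{j-1})=0 .\qedhere
\]
\end{proof}

\section{Proof of the main lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:mart}]
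Apply Proposition \ref{prop:decomp} to the representation (I), with $a=\vc e_1$ and $f(x)=x$. Here $m=0$, and $h=\ell$ is square integrable by Lemma \ref{lem:mean}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:square}]
Write $L=L_T$, $n=\lfloor tT\rfloor$ and $f(x)=x^2\ind{x\leq L}$. By \eqref{moments},
\begin{equation}
\Prob\big(f(\xi_j)\neq\xi_j^2\text{ for some }j\leq n\big)\ll nL^{-2}\to0,
\end{equation}
so we may replace $\xi_j^2$ by $f(\xi_j)$ in \eqref{square}. Apply Proposition \ref{prop:decomp} to the representation (II), with $a=\vc e_1\otimes\vc e_1$. Then $\rho(R_{j-1})a=\vc V_{j-1}\otimes\vc V_{j-1}$ and $a_0=d^{-1}I_d$. Both $\|h\|^2$ and $|m|^2$ are at most $\Exp f(\xi_1)^2\ll L^2$. Hence $\Exp|G_j|^2\ll L^2$ and, by \eqref{gendecomp}, $\Exp|D_j|^2\ll L^2$. Martingale differences are orthogonal, and the terms $G_j$ telescope, so
\begin{equation}
\Exp\Big|\sum_{j=1}^nf(\xi_j)\,\vc V_{j-1}\otimes\vc V_{j-1}-nm\Big|^2\ll nL^2=o(L^4).
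\end{equation}
Finally $d^{-1}\Exp f(\xi_1)\sim d^{-1}\Theta_d\log L\sim\sigma_d^2\log T$ by \eqref{moments}, and thus $nm/L^2\to tI_d$.
\end{proof}

\section{General initial data}\label{sec:general}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
Suppose first that $\veta_0$ has a density $p$ with respect to $\mu$. The law of the process is then $p(\veta_0)\,d\mathbf P$, where $\mathbf P$ is the stationary law of Section \ref{sec:outline} with the same conditional distribution of $R_0$ given $\veta_0$. If $p$ is bounded, Lemmas \ref{lem:mart} and \ref{lem:square} and the bounds \eqref{max} remain true, because the new law has a bounded $\cF_0$-measurable density with respect to $\mathbf P$. So the proof in Section \ref{sec:outline} applies. If $p$ is unbounded, approximate it in $L^1(\mu)$ by bounded probability densities $p'$. For bounded $F$ this changes $\Exp F(\vc Y_T)$ by at most $\sup|F|\int|p-p'|\,d\mu$, uniformly in $T$, and (ii) follows again.

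Now let $(R_0,\xi_1,\veta_1)$ be arbitrary. By \eqref{trans}, $\veta_2$ has a density. The previous paragraph thus applies to the chain restarted from $(R_2,\veta_2)$, and shows that
\begin{equation}
\vc Y_T'(t):=L_T^{-1}\big(\vc Q(tT+2)-\vc Q(2)\big)
\end{equation}
converges weakly to $\vc W$. The same is then true of $t\mapsto\vc Y_T'(\max(t-2/T,0))$, and this curve is within $\tau(2)/L_T\to0$ of $\vc Y_T$.
\end{proof}

\section{From discrete to continuous time}\label{sec:time}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
By \eqref{K1}, the transition probabilities of $(\xi_n,\veta_n)$ from all states dominate a common nonzero measure, so the stationary chain is ergodic. Birkhoff's theorem and Lemma \ref{lem:mean} give
\begin{equation}\label{LLN}
\tau(n)/n\to\xibar\qquad\text{almost surely.}
\end{equation}
This also holds for arbitrary initial data, since after two steps the law of the chain is absolutely continuous with respect to the stationary law. It follows that, almost surely, $\nu_T(t):=\nu(tT)/T\to t/\xibar$ for all $t\geq0$. The convergence is locally uniform because $\nu_T$ is increasing and the limit is continuous.

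As this limit is deterministic, (ii) implies that the pair $(\vc Y_T,\nu_T)$ converges weakly. Composition of continuous curves is continuous in the locally uniform topology, and therefore
\begin{equation}
\vc X_T=\xibar^{1/2}\,\vc Y_T\circ\nu_T\Rightarrow\xibar^{1/2}\,\vc W(\,\cdot\,/\xibar).
\end{equation}
The right hand side is a standard Brownian motion.
\end{proof}

This proves Theorem \ref{thm:main}, and with it Theorems \ref{thm:cont} and \ref{thm:disc}.

\end{document}
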